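# Calibrated Mechanism Design: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doval and Smolin (2025) prove that, with one agent, calibrated mechanisms, two-stage mechanisms, and repeated mechanisms implement the same outcomes. We give a short proof of this equivalence. The static part rests on iterated expectations and convexity. For the repeated part, we condition on the menu the agent faces instead of following her beliefs. This reduces the argument to finite sums and the weak law of large numbers. We also give a short proof of their characterization of dynamic mechanisms: necessity follows from one weak limit, and sufficiency from a mechanism that keeps a running balance of reports.

## 1 Introduction

A borrower who applies to the same lender many times finds out how the lender treats each kind of application. If that treatment depends on what the lender privately knows, she acquires some of his knowledge too. Doval and Smolin (2025), henceforth DS, characterize what a designer can achieve under such learning. He can do exactly as much as a designer who first discloses a signal about his information and then offers a mechanism that depends only on that signal.

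DS prove this by following the agent's posterior along the infinite play. An example suggests why that can be avoided. The lender knows a state, $L$ or $H$, and the two are equally likely. Each period the borrower files a standard or an express application, and she maximizes her long-run approval rate.

| | standard | express |
|---|---|---|
| $L$ | $3/4$ | $1/4$ |
| $H$ | $3/4$ | $x$ |

*Table 1: Approval probabilities.*

If $x=1/2$, one best response always files the standard application and learns nothing. Another tries the express application at dates $1,4,9,\dots$ and learns the state. The limiting beliefs differ, but the long-run outcomes are the same. If $x=1$, the borrower needs to learn the state, and a long trial phase lets her do so at no long-run cost. In both cases she earns what she would earn if she were shown her row of the table. She must therefore use the best entry of that row with frequency one. We call the row her *menu*. Unlike her belief, it takes finitely many values and does not depend on her strategy.

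We turn this observation into a proof of the main equivalence in DS, their Theorems 2 and 3. We also prove their Theorem 4. We keep their theorem numbers and hypotheses and use none of their results.

Section 2 writes all incentive and participation constraints as one family of affine inequalities. Section 3 shows that any random allocation rule that satisfies these inequalities, once the agent has seen it, can be replaced by a finite two-stage mechanism. Theorem 2 follows.

Section 4.1 treats repeated mechanisms. The proof in DS uses convergence of the belief martingale, two sequences of occupation measures on a space that includes beliefs, a comparison of their limits, and several disintegrations. It ends with a posterior consistency argument. We replace these steps with one finite identity and one payoff comparison. The same proof covers a persistent type correlated with the state, an extension DS state in footnotes.

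Section 4.2 treats dynamic mechanisms. Our necessity proof needs neither a revelation principle nor convergence of beliefs, and it handles misreporting and quitting together. Our construction needs no blocks, adjustment phases, or simulated reports.

**Related Literature** The closest work is DS, whose proofs are the only earlier ones we know. Our comparisons refer to their arXiv version. Several of our ingredients appear there:

- the reduction to finite support through Rubin and Wesler (1958);
- the sufficiency argument for Theorem 3;
- the two kinds of deviation used for Theorem 4;
- the fact that a best response earns the payoff of an agent who knows the menu.

DS establish the last fact after deriving their representation. Our point is that it yields the representation directly.

That a patient agent can experiment first and optimize afterward is a classical argument. See Aghion, Bolton, Harris, and Jullien (1991), Fudenberg and Levine (1993), and recently Fudenberg and He (2026). Pooling signals that lead to the same rule is the usual revelation argument (Myerson, 1982; Kamenica and Gentzkow, 2011).

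Disciplining reports through their frequencies is the subject of Jackson and Sonnenschein (2007) and Ball and Kattwinkel (2023). Undetectable deviations are studied by Renault, Solan, and Vieille (2013) and Rahman (2024). DS adapt a block construction of Margaria and Smolin (2018). Our mechanism instead follows Radner (1981) and Rubinstein and Yaari (1983), who test a running average against a shrinking tolerance under moral hazard. Our weak limit plays the role of the Banach limits in Hart (1985).

## 2 Calibrated Mechanism Design

**Primitives** A designer (he) faces one agent (she). The sets of allocations $A$, types $\Theta$, and states $\Omega$ are finite, and $a_\emptyset\in A$ is the outside option. The state $\tilde\omega$ has law $\mu_0$. In state $\omega$ the type has law $f(\cdot|\omega)$. States and types of ex ante probability zero are deleted. The agent's payoff is $u(a,\theta,\omega)$. An *outcome* is a distribution $\vartheta\in\Delta(A\times\Theta\times\Omega)$.

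**Rules and deviations** A *rule* is a map $r:\Theta\to\Delta(A)$. We write $\emptyset$ for nonparticipation and always set $r(\cdot|\emptyset)=\delta_{a_\emptyset}$. A *deviation* is a map $d:\Theta\to\Delta(\Theta\cup\{\emptyset\})$. Its gain over truthful participation in state $\omega$ is

$$
G_d(r,\omega)=\sum_{\theta,a}f(\theta|\omega)\Big[\sum_{\theta'\in\Theta\cup\{\emptyset\}}d(\theta'|\theta)\,r(a|\theta')-r(a|\theta)\Big]u(a,\theta,\omega). \tag{1}
$$

This formula makes sense for every array $r\in\mathbb R^{A\times\Theta}$ and is affine in $r$. For a belief $\mu\in\Delta(\Omega)$, let $G_d(r,\mu)=\sum_\omega\mu(\omega)G_d(r,\omega)$.

Let $D_{\rm all}$ be the set of all deviations. If a signal moves $\mu_0$ to $\mu$, the posterior of type $\theta$ is proportional to $\mu(\omega)f(\theta|\omega)$. A deviation can change the report of one type at a time. So $r$ is *incentive compatible and individually rational* (IC and IR) after the signal exactly when $G_d(r,\mu)\le0$ for all $d\in D_{\rm all}$.

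**Mechanisms** A mechanism is a measurable map $\phi:\Theta\times\Omega\times[0,1]\to\Delta(A)$. Its last argument is a uniform randomization device $\varepsilon$, independent of the state and the type. Under *calibration*, the agent sees the realized rule $\phi(\cdot,\tilde\omega,\varepsilon)$ before she acts. The calibrated mechanism is IC and IR if the realized rule is IC and IR after this signal. It implements the outcome produced by truthful participation.

## 3 Two-stage mechanisms

A *two-stage mechanism* draws a belief $\mu\sim\beta(\cdot|\tilde\omega)$, discloses it, and offers a rule $\alpha_\mu$. The experiment $\beta$ is Bayes plausible: the law of the state given $\mu$ is $\mu$. The mechanism implements

$$
\vartheta(a,\theta,\omega)=\mu_0(\omega)f(\theta|\omega)\int\alpha_\mu(a|\theta)\,\beta(d\mu|\omega).
$$

It is *finite* if it uses finitely many beliefs. It *deters* a set $D$ of deviations if $G_d(\alpha_\mu,\mu)\le0$ almost surely for each $d\in D$. Thus it is IC and IR when it deters $D_{\rm all}$.

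All our proofs pass through the following object.

**Definition 1 (Random rules).** A *random rule* $R$ is a rule-valued random variable defined jointly with $\tilde\omega$. It *generates* the outcome

$$
\vartheta(a,\theta,\omega)=f(\theta|\omega)\,\mathbb E\big[\mathbf 1\{\tilde\omega=\omega\}R(a|\theta)\big]. \tag{2}
$$

It *deters* $D$ if $\mathbb E[G_d(R,\tilde\omega)\mid R]\le0$ almost surely for each $d\in D$.

By iterated expectations, deterrence can be checked under any information that reveals the rule.

**Observation 1.** *If $R$ is measurable with respect to a $\sigma$-field $\mathcal G$, and $\mathbb E[G_d(R,\tilde\omega)\mid\mathcal G]\le0$ almost surely for each $d\in D$, then $R$ deters $D$.*

**Lemma 1 (Representation).** *For any set $D$ of deviations and any outcome $\vartheta$, the following are equivalent:*

*(a) a random rule generates $\vartheta$ and deters $D$;*

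*(b) a two-stage mechanism implements $\vartheta$ and deters $D$;*

*(c) a finite two-stage mechanism implements $\vartheta$ and deters $D$.*

A calibrated mechanism is IC and IR exactly when its realized rule deters $D_{\rm all}$. This leads to the static half of the equivalence.

**Theorem 2 (DS; calibrated and two-stage mechanisms).** *An outcome is implemented by an IC and IR calibrated mechanism if and only if it is implemented by an IC and IR two-stage mechanism.*

Appendix A proves Lemma 1 and Theorem 2.

## 4 Microfoundation

Now the state is drawn once and the agent acts in periods $t=1,2,\dots$. As in DS, her types $\theta_t$ are i.i.d. with law $f$ and independent of the state, so $f(\theta|\omega)=f(\theta)$. In period $t$ she sees $\theta_t$, sends a message $m_t$ from a finite set $M$, and sees her allocation $a_t$. The set $M$ contains a message $\emptyset$ that always yields $a_\emptyset$. She does not observe her payoffs. A strategy $\sigma$ maps her past observations and current type to a lottery over messages.

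Let $u_t=u(a_t,\theta_t,\tilde\omega)$ and $U_T=\frac1T\sum_{t\le T}u_t$. A strategy $\sigma$ is a *best response* if

$$
\liminf_{T}\mathbb E_\sigma U_T\ \ge\ \limsup_{T}\mathbb E_{\sigma'}U_T\qquad\text{for every strategy }\sigma'. \tag{3}
$$

A mechanism *implements* $\vartheta$ if, for some best response $\sigma$,

$$
\vartheta_T(a,\theta,\omega):=\frac1T\sum_{t\le T}\mathbb P_\sigma(a_t=a,\theta_t=\theta,\tilde\omega=\omega)\ \longrightarrow\ \vartheta(a,\theta,\omega).
$$

DS also require these frequencies to converge when messages and the device are recorded. Our necessity proofs do not use this requirement, and our constructions satisfy it.

### 4.1 Repeated Mechanisms

A *repeated mechanism* is a map $\phi:M\times\Omega\times\mathcal E\to\Delta(A)$ with $\mathcal E$ finite. The device $\varepsilon\in\mathcal E$ is drawn once, independently of the state and the types, and is hidden from the agent. In each period $a_t$ is drawn from $\phi(m_t,\tilde\omega,\varepsilon)$.

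**Theorem 3 (DS; microfoundation).** *An outcome is implemented by a repeated mechanism if and only if it is implemented by an IC and IR two-stage mechanism. The same holds if the type is instead drawn once from $f(\cdot|\tilde\omega)$ and then stays fixed.*

The proof, in Appendix B.1, follows the example. No strategy beats an agent who knows the menu $\phi(\cdot,\tilde\omega,\varepsilon)$, and sampling every message comes arbitrarily close to her payoff. So in the long run a best response uses only messages that are optimal given the menu. Composing its message frequencies with the menu gives a random rule that deters every deviation.

### 4.2 Dynamic Mechanisms

A *dynamic mechanism* draws $a_t$ from a lottery that may depend on the state, on past messages and allocations, and on $m_t$.

A deviation $d:\Theta\to\Delta(\Theta)$ is *undetectable* if $\sum_\theta f(\theta)d(\theta'|\theta)=f(\theta')$ for all $\theta'$. Let $d_\emptyset$ be the deviation in which every type sends $\emptyset$. Let $D_{\rm dyn}$ consist of $d_\emptyset$ and the undetectable deviations. In the terminology of DS, a two-stage mechanism deters $D_{\rm dyn}$ exactly when it is *ex ante individually rational* and *lacks profitable undetectable deviations*.

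**Theorem 4 (DS; dynamic mechanisms).** *An outcome is implemented by a dynamic mechanism if and only if it is implemented by a two-stage mechanism that deters $D_{\rm dyn}$.*

The proof is in Appendix B.2. For necessity, the random rule is a weak limit of the empirical frequencies of allocations given types. For sufficiency, the designer compares the counts of accepted reports with $f$ and suspends service while the discrepancy exceeds $t^{2/3}$. A truthful agent is rarely suspended. In the long run, any other strategy amounts to a mixture of an undetectable deviation and $d_\emptyset$.

## 5 Conclusions

Each of the three theorems comes down to finding a random rule that the agent would accept after seeing it. For a calibrated mechanism this is the realized rule. For a repeated mechanism it is the menu composed with long-run message frequencies. For a dynamic mechanism it is a limit of empirical frequencies. Posterior beliefs are then computed once, in Lemma 1. Our arguments concern one agent and do not address the multi-agent microfoundation that DS leave open.

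## Mathematical conventions

Besides basic probability, we use three standard facts. The last two are needed only for Theorem 4.

**(F1)** If a bounded random vector $X\in\mathbb R^n$ lies almost surely in a set $C$, then $\mathbb EX$ is a convex combination of finitely many points of $C$ (Rubin and Wesler, 1958). To see this, suppose not. Separation gives a nonzero linear $\ell$ with $\ell(x-\mathbb EX)\ge0$ on $C$. Since $\ell(X-\mathbb EX)$ has mean zero, it vanishes almost surely. Intersect $C$ with this hyperplane and use induction on $n$.

**(F2)** Every bounded sequence in a Hilbert space has a weakly convergent subsequence.

**(F3)** If the agent uses private random draws and remembers them, some ordinary strategy yields the same joint law of state, types, messages, and allocations (Kuhn, 1953). That strategy draws each message from its conditional law given her past types, messages, and allocations and her current type.

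## A Omitted proofs from Section 3

**Proof of Lemma 1.** Clearly (c) implies (b).

*(b) implies (a).* The rule $R=\alpha_\mu$ generates $\vartheta$ and is a function of $\mu$. For $d\in D$ we have $\mathbb E[G_d(R,\tilde\omega)\mid\mu]=G_d(\alpha_\mu,\mu)\le0$. Apply Observation 1.

*(a) implies (c).* Let $\mu(\omega)=\mathbb P(\tilde\omega=\omega\mid R)$. Then $G_d(R,\mu)\le0$ almost surely for each $d\in D$. One null set serves for all $d$, because $G_d$ is continuous in $d$ and $D$ has a countable dense subset. Apply (F1) to the array $\big(\mu(\omega)R(a|\theta)\big)_{a,\theta,\omega}$. We obtain finitely many weights $\lambda_k>0$ that sum to one, beliefs $\mu_k$, and rules $r_k$ such that $G_d(r_k,\mu_k)\le0$ for all $d\in D$ and

$$
\vartheta(a,\theta,\omega)=f(\theta|\omega)\,\mathbb E[\mu(\omega)R(a|\theta)]=f(\theta|\omega)\sum_k\lambda_k\,\mu_k(\omega)\,r_k(a|\theta). \tag{4}
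$$

If several $\mu_k$ coincide, add their weights and replace their rules by the weighted average. This preserves (4), and it preserves the inequalities because $G_d$ is affine in the rule. Summing (4) over $a$ and $\theta$ gives $\sum_k\lambda_k\mu_k=\mu_0$. Hence $\beta(\mu_k|\omega)=\lambda_k\mu_k(\omega)/\mu_0(\omega)$ and $\alpha_{\mu_k}=r_k$ define the required mechanism. ∎

**Proof of Theorem 2.** The realized rule of an IC and IR calibrated mechanism generates its outcome and deters $D_{\rm all}$. Lemma 1 then gives the two-stage mechanism.

Conversely, take an IC and IR two-stage mechanism, which is finite without loss by Lemma 1. Let the device be a list $\varepsilon=(\varepsilon_\omega)_{\omega\in\Omega}$ of independent draws $\varepsilon_\omega\sim\beta(\cdot|\omega)$. It takes finitely many values, so it can be produced from a uniform device. Set

$$
\phi(\cdot,\omega,\varepsilon)=\alpha_{\varepsilon_\omega}. \tag{5}
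$$

The state and the realized rule have the same joint law as $(\tilde\omega,\alpha_\mu)$. As in the proof that (b) implies (a), the realized rule generates the same outcome and deters $D_{\rm all}$. ∎

DS impose the constraints on the support of the signal, whereas we assume them only almost surely. The mechanisms we construct have finite support, where the two conventions agree. The theorems therefore hold under either convention.

## B Omitted proofs from Section 4

### B.1 Repeated Mechanisms

**Proof of Theorem 3.** We treat i.i.d. and persistent types together. Fix a repeated mechanism and let $S=\phi(\cdot,\tilde\omega,\varepsilon):M\to\Delta(A)$ be its menu. Let $s$ range over the finitely many menus of positive probability, and put $p(\omega,s)=\mathbb P(\tilde\omega=\omega,S=s)$. Define

$$
v(m,\theta,s)=\sum_{\omega,a}p(\omega,s)f(\theta|\omega)\,s(a|m)\,u(a,\theta,\omega),
\qquad
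V=\sum_{\theta,s}\max_{m\in M}v(m,\theta,s).
$$

*Step 1: No strategy earns more than $V$.* Fix a strategy $\sigma$. Let $\rho_t(\cdot|\theta,s)$ be the law of $m_t$ when $\sigma$ is played against the fixed menu $s$ and $\theta_t=\theta$. Let $\bar\rho_T=\frac1T\sum_{t\le T}\rho_t$. Allocations depend on the state and the device only through the menu. Earlier types are either independent of the state or equal to $\theta_t$. So the law of $m_t$ given $(\tilde\omega,\varepsilon,\theta_t)$ is $\rho_t(\cdot|\theta_t,S)$, and

$$
\vartheta_T(a,\theta,\omega)=f(\theta|\omega)\sum_{s,m}p(\omega,s)\,\bar\rho_T(m|\theta,s)\,s(a|m). \tag{6}
$$

Multiplying by $u$ and summing gives

$$
\mathbb E_\sigma U_T=\sum_{\theta,s,m}\bar\rho_T(m|\theta,s)\,v(m,\theta,s)\le V. \tag{7}
$$

*Step 2: A best response earns $V$.* Let the agent send each message $n$ times and pick a possible menu $\hat s$ closest to the observed allocation frequencies. From then on she sends a maximizer of $v(\cdot,\theta_t,\hat s)$. There are finitely many menus, so the weak law of large numbers gives $\delta_n:=\max_s\mathbb P(\hat s\ne s\mid S=s)\to0$. For $t>n|M|$, each $\rho_t(\cdot|\theta,s)$ puts mass at least $1-\delta_n$ on the maximizers of $v(\cdot,\theta,s)$. By (7), this strategy earns at least $V-O(\delta_n)$ in the long run. Since $n$ is arbitrary, (3) and (7) give $\mathbb E_\sigma U_T\to V$ for every best response $\sigma$.

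*Step 3: Necessity.* Suppose the best response $\sigma$ yields $\vartheta$. Let $\rho$ be a limit point of the finite arrays $\bar\rho_T$. By Step 2, $\rho$ attains equality in (7). So each $\rho(\cdot|\theta,s)$ is supported on the maximizers of $v(\cdot,\theta,s)$. Define

$$
R(a|\theta)=\sum_m\rho(m|\theta,S)\,S(a|m).
$$

By (6), $R$ generates $\vartheta$. Set $\rho(\cdot|\emptyset,s)=\delta_\emptyset$. For every deviation $d$ and every menu $s$,

$$
\mathbb E\big[\mathbf 1\{S=s\}\,G_d(R,\tilde\omega)\big]
=\sum_{\theta,m}\Big[\sum_{\theta'}d(\theta'|\theta)\rho(m|\theta',s)-\rho(m|\theta,s)\Big]v(m,\theta,s)\le0,
$$

because no lottery over messages beats one supported on maximizers. By Observation 1, $R$ deters $D_{\rm all}$. Lemma 1 gives the two-stage mechanism.

*Step 4: Sufficiency.* Given an IC and IR two-stage mechanism with outcome $\vartheta$, repeat the mechanism (5) with $M=\Theta\cup\{\emptyset\}$. Its device is finite, and its menu is a random rule that generates $\vartheta$ and deters $D_{\rm all}$. Deterrence says that $m=\theta$ maximizes $v(\cdot,\theta,s)$ for all $\theta$ and $s$. So truthtelling yields $\vartheta_T=\vartheta$ and earns $V$ for every $T$. By (7), it is a best response. ∎

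### B.2 Dynamic Mechanisms

**Proof of Theorem 4 (necessity).** Let $\sigma$ be a best response that yields $\vartheta$. Expectations without a subscript are taken under $\sigma$. Let $\mathcal F_L$ be the $\sigma$-field generated by $(\theta_t,m_t,a_t)_{t\le L}$, and let $\mathcal F$ be generated by all the $\mathcal F_L$.

*Step 1: The random rule.* Define the bounded arrays

$$
X_t(a|\theta)=\frac{\mathbf 1\{\theta_t=\theta,\ a_t=a\}}{f(\theta)},\qquad R_T=\frac1T\sum_{t\le T}X_t .
$$

By (F2), applied in $L^2(\mathcal F;\mathbb R^{A\times\Theta})$, there is an $\mathcal F$-measurable $R$ such that, along a subsequence,

$$
\mathbb E[YR_T]\to\mathbb E[YR]\qquad\text{for every bounded random variable }Y. \tag{8}
$$

Here $Y$ need not be $\mathcal F$-measurable, since replacing it by $\mathbb E[Y|\mathcal F]$ changes neither side.

Weak limits preserve nonnegativity. By the law of large numbers, $\sum_aR_T(a|\theta)\to1$ in $L^2$ for each $\theta$. So $R$ is almost surely a rule. Taking $Y=\mathbf 1\{\tilde\omega=\omega\}$ in (8) shows that $R$ generates $\vartheta$.

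*Step 2: Deviating on an event.* Fix $d\in D_{\rm dyn}$, a date $L$, and an event $B\in\mathcal F_L$. We construct a strategy $\sigma'$, which differs from $\sigma$ only on $B$ and after date $L$, such that

$$
\mathbb E_{\sigma'}u_t-\mathbb E u_t=\mathbb E\big[\mathbf 1_B\,G_d(X_t,\tilde\omega)\big]\qquad\text{for all }t>L. \tag{9}
$$

When $r=X_t$ and $\omega=\tilde\omega$, the subtracted term in (1) is exactly $u_t$. If $d=d_\emptyset$, let the agent send $\emptyset$ on $B$ at all dates after $L$. Then (9) holds because $\theta_t$ is independent of $(\mathbf 1_B,\tilde\omega)$.

If $d$ is undetectable, let her run $\sigma$ on fictitious types $\hat\theta_t$, as (F3) permits. She draws $\hat\theta_t\sim d(\cdot|\theta_t)$ on $B$ after date $L$, and otherwise sets $\hat\theta_t=\theta_t$. By undetectability, each pair on $B$ after $L$ can equivalently be drawn in reverse order: first $\hat\theta_t\sim f$, and then $\theta_t=\theta$ with probability $f(\theta)d(\hat\theta_t|\theta)/f(\hat\theta_t)$. The second draw has no effect on play. So the state, fictitious types, messages, and allocations have the joint law that the state, types, messages, and allocations have under $\sigma$. Hence

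$$
\mathbb E_{\sigma'}[\mathbf 1_Bu_t]
=\mathbb E\Big[\mathbf 1_B\sum_\theta\frac{f(\theta)\,d(\theta_t|\theta)}{f(\theta_t)}\,u(a_t,\theta,\tilde\omega)\Big].
$$

The sum on the right is the first term of (1) at $r=X_t$, which proves (9).

*Step 3: Deterrence.* Average (9) over $t$. Since $G_d$ is affine,

$$
\mathbb E_{\sigma'}U_T-\mathbb EU_T=\mathbb E[\mathbf 1_B\,G_d(R_T,\tilde\omega)]+O(L/T).
$$

By (3) and (8), $\mathbb E[\mathbf 1_BG_d(R,\tilde\omega)]\le0$. This holds for every $B$ in the algebra $\bigcup_L\mathcal F_L$, and so for every $B\in\mathcal F$ by the monotone class theorem. Thus $\mathbb E[G_d(R,\tilde\omega)\mid\mathcal F]\le0$ almost surely. By Observation 1, $R$ deters $D_{\rm dyn}$. Lemma 1 gives the two-stage mechanism. ∎

**Proof of Theorem 4 (sufficiency).** By Lemma 1, we may write $\vartheta$ as in (4), with $G_d(r_k,\mu_k)\le0$ for all $k$ and all $d\in D_{\rm dyn}$.

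*Step 1: The mechanism.* Let $M=\Theta\cup\{\emptyset\}$. The designer privately draws $k$ once, with probability $\beta(\mu_k|\tilde\omega)$. He keeps a balance $Z_t\in\mathbb R^\Theta$, starting from $Z_0=0$. Period $t$ is *open* if the agent has not sent $\emptyset$ before $t$ and $\|Z_{t-1}\|\le t^{2/3}$ in Euclidean norm. The *effective report* $\hat m_t$ equals $m_t$ if period $t$ is open, and equals $\emptyset$ otherwise. The designer draws $a_t\sim r_k(\cdot|\hat m_t)$ and sets

$$
Z_t=\begin{cases}Z_{t-1}+e_{\hat m_t}-f&\text{if }\hat m_t\in\Theta,\\ Z_{t-1}&\text{if }\hat m_t=\emptyset,\end{cases}
$$

where $e_\theta$ is the unit vector at $\theta$. The balance moves only in open periods, and by at most $2$. So under every strategy,

$$
\|Z_T\|\le T^{2/3}+2. \tag{10}
$$

A dynamic mechanism has no private device, so we must remove the draw of $k$. Draw $a_t$ instead from the average of the lotteries $r_k(\cdot|\hat m_t)$ with weights proportional to $\beta(\mu_k|\tilde\omega)\prod_{i<t}r_k(a_i|\hat m_i)$. If these all vanish, use any weights. The successive allocation probabilities telescope to $\sum_k\beta(\mu_k|\tilde\omega)\prod_{i\le t}r_k(a_i|\hat m_i)$. The two versions thus give the same law of state and play under every strategy, and we analyze the first.

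*Step 2: Truthtelling yields $\vartheta$.* Under truthful participation, each increment of $Z$ has conditional mean zero and conditional second moment at most $1$. So $\mathbb E\|Z_t\|^2\le t$. By Chebyshev's inequality, period $t$ is closed with probability at most $t/t^{4/3}=t^{-1/3}$. Whether it is open depends only on earlier types. Given that it is open, $(a_t,\theta_t,\tilde\omega)$ has law $\vartheta$. Hence $\vartheta_T\to\vartheta$, and the agent's payoff converges to $\sum_k\lambda_kW_k$, where

$$
W_k=\sum_{\theta,a,\omega}f(\theta)\,r_k(a|\theta)\,\mu_k(\omega)\,u(a,\theta,\omega).
$$

*Step 3: No strategy earns more.* Fix a strategy $\sigma'$ and condition on $k$. The state then has law $\mu_k$ and is independent of play. Let $x_T(\theta,m)$ be the expected share of periods $t\le T$ with $(\theta_t,\hat m_t)=(\theta,m)$, and let $q_T$ be the expected share of open periods. Then

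$$
\mathbb E_{\sigma'}[U_T\mid k]=\sum_{\theta,m,a,\omega}x_T(\theta,m)\,r_k(a|m)\,\mu_k(\omega)\,u(a,\theta,\omega).
$$

Choose a subsequence along which this payoff tends to its limit superior and $(x_T,q_T)\to(x,q)$.

Whether period $t$ is open is decided before $\theta_t$ is drawn, and at most one open period has $m_t=\emptyset$. Therefore

$$
\sum_{\theta'\in\Theta}x(\theta,\theta')=qf(\theta),\qquad x(\theta,\emptyset)=(1-q)f(\theta).
$$

By (10), $Z_T/T\to0$ uniformly, so also $\sum_\theta x(\theta,\theta')=qf(\theta')$ for each $\theta'\in\Theta$. If $q>0$, these identities say that $d(\theta'|\theta)=x(\theta,\theta')/(qf(\theta))$ is an undetectable deviation. If $q=0$, let $d$ be truthtelling. In both cases

$$
x(\theta,m)=f(\theta)\big[q\,d(m|\theta)+(1-q)\,d_\emptyset(m|\theta)\big],
$$

and so

$$
\limsup_T\mathbb E_{\sigma'}[U_T\mid k]=W_k+q\,G_d(r_k,\mu_k)+(1-q)\,G_{d_\emptyset}(r_k,\mu_k)\le W_k .
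$$

Averaging over the finitely many $k$ gives $\limsup_T\mathbb E_{\sigma'}U_T\le\sum_k\lambda_kW_k$. By Step 2, truthful participation is a best response, and the mechanism implements $\vartheta$. ∎
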